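\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Main Theorem 1}
\newtheorem*{thmB}{Main Theorem 2}
\newtheorem*{thmC}{Main Theorem 3}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
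\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}

\title{Correspondences of categories for hook-type $\W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the correspondence of modules and logarithmic intertwining operators between subregular $\W$-algebras and principal $\W$-superalgebras to all Feigin--Frenkel dual pairs of hook-type $\W$-superalgebras, linear and orthosymplectic, at irrational levels. No finiteness condition on the modules is needed, and braided tensor structures are carried from one side to the other. In type $A$ we deduce that both algebras have a category of modules with the fusion rules of $\sll_{N|m}$. We also show that, for $m\geq2$, the correspondence fails at every negative rational shifted level.
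\end{abstract}

\maketitle

\section{Introduction}

Quantum Hamiltonian reduction attaches a vertex superalgebra $\W^k(\g,f)$ to a basic Lie superalgebra $\g$, an even nilpotent element $f$ and a level $k$ \cite{KRW,KW}. It is of hook type if $f$ is principal on one block of the natural representation and zero on the rest. Hook-type $\W$-superalgebras come in pairs $(\W^+,\W^-)$ with isomorphic affine cosets, as predicted by Gaiotto and Rap\v{c}\'ak \cite{GR} and proved by Creutzig and Linshaw \cite{CL1,CL2}. In type $A$ the pairs are
\begin{equation}\label{typeA}
\W^+=\W^{\psi-N}(\sll_N,f_{n,1^m}),\qquad \W^-=\W^{1/\psi-n}(\sll_{N|m},f_{N|1^m}),
\end{equation}
where $n,m\geq1$ and $N=n+m$. Both algebras contain an affine subalgebra of $\gl_m$.

For $m=1$ these are the subregular $\W$-algebra and the principal $\W$-superalgebra. Creutzig, Genra, Nakatsuka and Sato \cite{CGNS} proved that relative semi-infinite cohomology against a kernel vertex algebra gives weight-wise equivalences between their module categories, and isomorphisms between the spaces of logarithmic intertwining operators. They posed the case of higher rank as a major problem. Equivalences have since been obtained for the pair with $\so_2$-symmetry \cite{FN} and in a critical level limit \cite{CDS}. In all these results the affine symmetry is abelian.

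In higher rank, kernel algebras were proposed in \cite{CG} and constructed at irrational levels by Moriwaki \cite{Mo} and by Creutzig, McRae and Yang \cite{CMY}. Creutzig, Linshaw, Nakatsuka and Sato \cite{CLNS} proved that convolution with a kernel turns $\W^\pm$ into $\W^\mp$. They expected it to induce an equivalence of Kazhdan--Lusztig categories compatible with intertwining operators, and this is still recorded as an expectation in \cite[\S1.2]{CMY}. We prove it here.

\subsection{Results}

\subsubsection{Correspondences via relative semi-infinite cohomology}
Let $(\W^+,\W^-)$ be any of the dual pairs listed in \S\ref{pairs}, and let $\fb^\pm$ be the Lie superalgebra of its affine symmetry. Let $\KL_0(\W^\pm)$ be the category of weak $\W^\pm$-modules which, over the affine subalgebra, are direct sums of Weyl modules induced from tensor representations of $\fb^\pm$. In type $A$ we have more generally, for $\xi\in\C$, the category $\KL_\xi(\W^\pm)$, where the highest weights lie in $(\xi+\Z)^m$. In the other types we take $\xi=0$. Convolution defines functors
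\[
\HH^\pm_\xi\colon\KL_\xi(\W^\pm)\to\KL_{\check\xi}(\W^\mp),\qquad \check\xi=\Bigl(\frac{N}{n\psi}\Bigr)^{\pm1}\xi .
\]
We call a module \emph{restricted} if the multiplicity space of each Weyl module is grading-restricted. Such a module need not be lower bounded.

\begin{thmA}
Let the levels be irrational, and let $M_i\in\KL_{\xi_i}(\W^\pm)$ with $\xi_3=\xi_1+\xi_2$.
\begin{enumerate}
\item Each $\HH^\pm_\xi$ is an equivalence of categories, and $\HH^+_0$, $\HH^-_0$ are quasi-inverse to each other.
\item Convolution induces isomorphisms of superspaces of logarithmic intertwining operators
\[
I_{\W^\pm}\binom{M_3}{M_1\ M_2}\xrightarrow{\simeq} I_{\W^\mp}\binom{\HH^\pm_{\xi_3}M_3}{\HH^\pm_{\xi_1}M_1\ \ \HH^\pm_{\xi_2}M_2}.
\]
\item If $M_1,M_2$ are generalized modules, then they have a fusion product if and only if their images do, and in that case $\HH^\pm_{\xi_1}M_1\boxtimes\HH^\pm_{\xi_2}M_2\simeq\HH^\pm_{\xi_3}(M_1\boxtimes M_2)$.
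\item If $\mathcal S\subset\KL_0(\W^\pm)$ is a vertex tensor category of restricted modules, then so is $\HH^\pm_0(\mathcal S)$, and $\HH^\pm_0$ is a braided tensor equivalence between them.
\end{enumerate}
\end{thmA}

For $m=1$ in type $A$, parts (1)--(3) give \cite[Main Theorem 2]{CGNS} at irrational levels, without its grading restrictions. Part (4) assumes a tensor structure on one side only.

\subsubsection{Fusion rules}
The first main theorem of \cite{CGNS} computes fusion rules for $m=1$ at the rational $C_2$-cofinite levels. We obtain a counterpart for all $m$ at irrational levels. Let $\g=\sll_{N|m}$, and let $\gl_m\subset\g$ be the centralizer of $\sll_N$. Fix a $\Q$-subspace $\LL\subset\C$ with $1\in\LL$ and $1/\psi\notin\LL$, for example $\LL=\Q$. For $\xi\in\LL$, let $\E_\xi$ be the category of finite dimensional $\g$-modules which are semisimple over $\gl_m$ with weights in $(\xi+\Z)^m$. Let $\V(E)$ be the module of level $1/\psi-n$ induced from $E\in\E_\xi$, let $H_f$ be the reduction defining $\W^-$, and set
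\[
\bT^-_\xi(E)=H_f(\V(E)),\qquad \bT^+_\xi(E)=\HH^-_\xi H_f(\V(E)).
\]

\begin{thmB}
Let $\W^\pm$ be as in \eqref{typeA} with $\psi\notin\Q$.
\begin{enumerate}
\item The functor $\bT^\pm_\xi$ from $\E_\xi$ to $\W^\pm$-modules is exact and fully faithful, and its image is closed under subquotients. In particular it preserves simplicity.
\item For $E_i\in\E_{\xi_i}$, the fusion product exists among all weak modules, and
\[
\bT^\pm_{\xi_1}(E_1)\boxtimes\bT^\pm_{\xi_2}(E_2)\simeq\bT^\pm_{\xi_1+\xi_2}(E_1\otimes E_2).
\]
\item The image of $\bT^\pm_0$ is a vertex tensor category, braided equivalent to the category of the modules $\V(E)$, $E\in\E_0$.
\end{enumerate}
\end{thmB}

For $n=1$ this gives a non-semisimple vertex tensor category of $V^k(\sll_N)$-modules with the fusion rules of $\sll_{N|N-1}$. The statement is a vertex algebraic relative of the Gaiotto conjecture, proved for twisted $D$-modules in \cite{BFT,TY}. For $\sll_2$ at admissible levels, a relation with quantum $\sll_{2|1}$ is established in \cite{CLe}.

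\subsubsection{Rational levels}
The correspondence of \cite{CGNS} holds for all $\psi\neq0,N/n$. The same statement is false in higher rank.

\begin{thmC}
Let $\W^\pm$ be as in \eqref{typeA}, with $m\geq2$ and $\psi\in\Q_{<0}$. Then $\W^+$ is simple and $\W^-$ is not. Hence no equivalence between categories of modules closed under subquotients carries $\W^+$ to $\W^-$.
\end{thmC}

Main Theorems 1 and 2 both rest on Theorem \ref{lifting}. It says that a BRST functor which is bijective on intertwining operators among Weyl modules has the same property for every vertex superalgebra containing the affine one. The proof uses the Knizhnik--Zamolodchikov equations and needs no tensor category for the coset. We apply it first to convolution, and then to the Drinfeld--Sokolov reduction for $\sll_N\subset\sll_{N|m}$, where the input is a theorem of Creutzig, Dhillon and Nakatsuka \cite{CDN}. For simple Lie algebras, the reduction of intertwining operators is also studied in \cite{AFO26}. Related equivalences for the equivariant $\W$-algebra appear in \cite{Si}.

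\subsection{Outlook}
For $m\geq2$ we do not settle the positive rational values of $\psi$, nor the rational levels in the orthosymplectic types. We also do not treat spinor representations of $\fb^\pm$, or modules which are not $\fb^\pm$-integrable. Main Theorem 2 describes a tensor subcategory and does not classify all $C_1$-cofinite $\W^-$-modules.

\subsection{Organization}
Section \ref{prelim} contains two lemmas on intertwining operators, and Section \ref{brst} proves Theorem \ref{lifting}. The three main theorems are proved in Sections \ref{conv}, \ref{fusion} and \ref{rational}.

\section{Modules and intertwining operators}\label{prelim}

\subsection{Conventions}
We work with vector superspaces, admit morphisms and intertwining operators of either parity, and suppress the signs given by the Koszul rule. A module means a weak module. It is \emph{generalized} if it is the direct sum of generalized eigenspaces of $L_0$. It is \emph{grading-restricted} if, in addition, these are finite dimensional and the eigenvalues in each coset of $\Z$ are bounded below. We write $M'$ for the graded dual. Series in $X\{z\}[\log z]$ have complex exponents, bounded below in each coset of $\Z$, and bounded powers of $\log z$.

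Put $y=x-z$ and $R=\C[x^{\pm1},z^{\pm1},y^{-1}]$. For $U$-modules $M_i$, a bilinear map $\Y\colon M_1\times M_2\to M_3\{z\}[\log z]$ satisfies the Jacobi identity if
\begin{equation}\label{jacobi}
\begin{split}
J(f;a,u,v):={}&\Res_x f\,Y(a,x)\Y(u,z)v-\Res_x f\,\Y(u,z)Y(a,x)v\\
&-\Res_y f\,\Y(Y(a,y)u,z)v
\end{split}
\end{equation}
vanishes for all $f\in R$, $a\in U$, $u\in M_1$, $v\in M_2$. Here $f$ is expanded in the regions $|x|>|z|$, $|z|>|x|$ and $|z|>|y|$, respectively. We call such a map a \emph{$U$-operator}. It is an intertwining operator if moreover $\Y(L_{-1}u,z)=\partial_z\Y(u,z)$. Its \emph{image} is the span of the coefficients of all $\Y(u,z)v$. A \emph{fusion product} represents the functor of intertwining operators from $M_1\times M_2$, on the category of all modules unless we say otherwise.

A \emph{vertex tensor category} is a full subcategory of generalized modules with the braided monoidal structure of \cite{HLZ,CKM}. Thus the tensor product represents intertwining operators within the subcategory. Products and iterates of intertwining operators converge when paired with functionals on a single generalized eigenspace, and their equality defines the associator. The unit constraints come from the module actions, and the braiding comes from skew-symmetry.

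\subsection{Operators for a subalgebra}

\begin{lemma}\label{decomp}
Let $U$ be conformal, and let $T_\lambda$ be grading-restricted $U$-modules with semisimple $L_0$. Suppose that $\bigoplus_\nu I_U\binom{T_\nu}{T_\lambda\,T_\mu}$ is finite dimensional for all $\lambda,\mu$. Let $M_i=\bigoplus_\lambda T_\lambda\otimes M_{i,\lambda}$. Then the $U$-operators of type $\binom{M_3}{M_1\,M_2}$ are the maps given on each pair of summands by
\[
\Y=\sum_a\Y_a\otimes\mathcal Z_a,\qquad \mathcal Z_a\colon M_{1,\lambda}\times M_{2,\mu}\to M_{3,\nu}\{z\}[\log z],
\]
where $\Y_a$ runs through bases of the spaces $I_U\binom{T_\nu}{T_\lambda\,T_\mu}$. The bilinear maps $\mathcal Z_a$ are arbitrary and are determined by $\Y$.
\end{lemma}

\begin{proof}
Such sums are clearly $U$-operators. Conversely, fix $\nu$ and vectors in $M_{1,\lambda}$ and $M_{2,\mu}$. For $u\in T_\lambda$, $v\in T_\mu$ of weights $\Delta_1,\Delta_2$, keep in the weight $\Delta_3$ component of $\Y(u,z)v$ only the term with $z^{c+\Delta_3-\Delta_1-\Delta_2}(\log z)^j$. Dividing by $z^c(\log z)^j$ gives a map $\Y_{c,j}$, which is a $U$-operator because \eqref{jacobi} is homogeneous. By construction $[L_0,\Y_{c,j}(u,z)]=(z\partial_z+\Delta_1)\Y_{c,j}(u,z)$. By the Jacobi identity the same commutator equals $z\Y_{c,j}(L_{-1}u,z)+\Delta_1\Y_{c,j}(u,z)$. Hence $\Y_{c,j}$ is an intertwining operator, so it is a combination of the $\Y_a$ with coefficients in $M_{3,\nu}$. These coefficients define the $\mathcal Z_a$. Since finitely many matrix coefficients separate the $\Y_a$, the series $\mathcal Z_a$ inherit the truncation conditions from $\Y$.
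\end{proof}

\begin{lemma}\label{image}
Let $U\to V$ be a graded homomorphism of conformal vertex superalgebras, with $U$ of CFT type. Let $\Y$ be an intertwining operator from generalized $V$-modules $M_1\times M_2$ to any $V$-module. Let $T_i\subset M_i$ be grading-restricted $C_1$-cofinite $U$-submodules, each lying in a generalized eigenspace of $L_0-L_0^U$. Then the span $X$ of the coefficients of $\Y(T_1,z)T_2$ is a sum of images of intertwining operators from $T_1\times T_2$ to grading-restricted $U$-modules.
\end{lemma}

\begin{proof}
By the formula for $[L_0,\Y(u,z)]$, the coefficient of $z^c(\log z)^j$ in $\Y(u,z)v$ is a generalized eigenvector of $L_0$ of weight $\Delta_u+\Delta_v+c$. So $X$ is a graded $U$-module. Choose finite dimensional graded complements $\overline T_i$ to $C_1(T_i)$. Apply the iterate formula to $\Y(a_{(-1)}u,z)v$ and the commutator formula to $\Y(u,z)a_{(-1)}v$, and use induction on the sum of the two weights. This shows that $X$ is obtained from the coefficients of $\Y(\overline T_1,z)\overline T_2$ by applying modes $a_{(-p)}$, with $p\geq1$ and $a\in U$ of positive weight. Hence the graded pieces of $X$ are finite dimensional, and the degrees in each coset of $\Z$ are bounded below.

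The degree operator minus $L_0^U$ commutes with $U$, and its generalized eigenspaces $X_e$ are grading-restricted $U$-modules. Project $\Y$ to $X_e$, take the coefficient of $(\log z)^j$ and put $z=1$. The result is a $P(1)$-intertwining map, which is the value of an intertwining operator with the same image \cite[Proposition 3.15]{CKM}. These images span $X$.
\end{proof}

\section{BRST functors and intertwining operators}\label{brst}

\subsection{The setting}\label{setting}
Let $\fa$ be a reductive Lie algebra or $\osp_{1|2m}$. Let $U$ be its universal affine vertex superalgebra at a level which is irrational on the simple ideals and non-degenerate on the center. Let $E_\lambda$ be the finite dimensional simple $\fa$-modules, $E_{\lambda^\dagger}=E_\lambda^*$, and $\V_\lambda$ the Weyl modules. We use the following known facts \cite{KL,CMY}.

The $\V_\lambda$ are simple and $C_1$-cofinite. A $U$-module is a direct sum of Weyl modules if and only if it is a direct sum of $E_\lambda$'s over $\fa$ and $t\fa[t]$ acts locally nilpotently. Taking leading coefficients identifies $I_U\binom{\V_\nu}{\V_\lambda\,\V_\mu}$ with $\Hom_\fa(E_\lambda\otimes E_\mu,E_\nu)$. Finite sums of Weyl modules form a rigid vertex tensor category, whose tensor product is the fusion product among grading-restricted modules.

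We fix the following data.
\begin{itemize}
\item A group $\Xi$, equal to $0$ or $\C$, and sets $P_\xi$ $(\xi\in\Xi)$ of highest weights. We require that $0\in P_0=P_0^\dagger$ and that tensor products take $P_\xi\times P_\eta$ to $P_{\xi+\eta}$. Let $\KL_\xi(U)$ consist of the direct sums of $\V_\lambda$, $\lambda\in P_\xi$.
\item Modules $\Lambda^\xi=\Lambda\otimes\pi_\xi$, where $\Lambda$ is a conformal vertex superalgebra and $\pi_\xi$ is a Fock module with momentum linear in $\xi$, omitted if $\Xi=0$. The vertex operator of $\Lambda$ and the standard intertwining operators of Fock modules give $Y_\Lambda\colon\Lambda^\xi\times\Lambda^\eta\to z^{\kappa\xi\eta}\Lambda^{\xi+\eta}(\!(z)\!)$, for a constant $\kappa$.
\item A differential $Q_{(0)}$ with $Q\in U\otimes\Lambda^0$. It acts on $M\otimes\Lambda^\xi$, or on a subcomplex defined as the kernel of zero modes of some vectors of $U\otimes\Lambda^0$. The cohomology is denoted by $\bH_\xi(M)$, or $\bH(M)$.
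\end{itemize}
We assume that the complex is compatible with the total operator $L_{-1}$, and with the grading by $L_0^U-\varrho_{(0)}+L_0^\Lambda$ for some $\varrho$ in the Cartan subalgebra of $\fa$. We also assume that $U'=\bH_0(U)$ is of CFT type, with a conformal vector inducing these two operators on all $T_\lambda:=\bH_\xi(\V_\lambda)$.

For $M=\bigoplus\V_\lambda\otimes M_\lambda$ we have $\bH(M)=\bigoplus T_\lambda\otimes M_\lambda$. Let $\Y$ be a $U$-operator among modules $M_i\in\KL_{\xi_i}(U)$ with $\xi_3=\xi_1+\xi_2$. Zero modes act as derivations of $\Y\otimes Y_\Lambda$, so this product induces a $U'$-operator $\bH(\Y)$. In the notation of Lemma \ref{decomp},
\begin{equation}\label{HY}
\bH\Bigl(\sum\Y_a\otimes\mathcal Z_a\Bigr)=\sum\bH(\Y_a)\otimes\mathcal Z_a .
\end{equation}
Consider two conditions.
\begin{itemize}
\item[(R1)] For each $\xi$ the $T_\lambda$ are simple, grading-restricted and $C_1$-cofinite, and $\Hom(T_\lambda,T_\mu)=\delta_{\lambda,\mu}\C$. Their fusion products among grading-restricted modules decompose like $E_\lambda\otimes E_\mu$. For $\xi=0$ their finite sums form a rigid vertex tensor category.
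\item[(R2)] The maps $\bH\colon I_U\binom{\V_\nu}{\V_\lambda\,\V_\mu}\to I_{U'}\binom{T_\nu}{T_\lambda\,T_\mu}$ are bijective.
\end{itemize}

\subsection{Four-point functions}
Fix $\alpha\in P_{\xi_1}$, $\beta\in P_{\xi_2}$, $\gamma\in P_{\xi_3}$ and $\delta\in P_{\xi_1+\xi_2+\xi_3}$. Put
\[
\V=\V_\alpha\otimes\V_\beta\otimes\V_\gamma\otimes\V_\delta',\qquad g=y^{\kappa\xi_1\xi_2}x^{\kappa\xi_1\xi_3}z^{\kappa\xi_2\xi_3}.
\]
By a \emph{composition} of $U$-operators we mean one of
\[
\Y_1(u_1,x)\Y_2(u_2,z)u_3,\qquad \Y_1(\Y_2(u_1,y)u_2,z)u_3,\qquad \Y_1(u_2,z)\Y_2(u_1,x)u_3,
\]
the last only if $\xi_1=0$. Fix vectors $m_i$ in the multiplicity spaces of $\V_\alpha,\V_\beta,\V_\gamma$, put $u_i=v_i\otimes m_i$, and pair the output with $v'\in\V'_\delta$. This defines a linear function $\Phi$ on $\V$. Its values are formal series with coefficients in the multiplicity space of $\V_\delta$. We extend it $R$-linearly, using the expansion appropriate to the composition. The operators $\bH(\Y_i)$ define $\bH(\Phi)$ in the same way.

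\begin{lemma}\label{contract}
For every $\mathbf t\in T_\alpha\otimes T_\beta\otimes T_\gamma\otimes T'_\delta$ there is $\mathbf v(\mathbf t)\in R\otimes\V$ such that $\bH(\Phi)(\mathbf t)=g\,\Phi(\mathbf v(\mathbf t))$ for all compositions $\Phi$.
\end{lemma}

\begin{proof}
Let $\mathbf t=t_1\otimes t_2\otimes t_3\otimes t'$ with homogeneous factors. Represent each $t_i$ by a cocycle, written as a finite sum of vectors $v_i\otimes l_i$ with $l_i$ homogeneous and $v_i$ an eigenvector of $\varrho_{(0)}$. Extend $t'$ from the cocycles to a functional $\tilde t$ on $\V_\delta\otimes\Lambda^{\xi_1+\xi_2+\xi_3}$ supported in one degree. Then $\bH(\Phi)(\mathbf t)$ is obtained by applying $\tilde t$ to the tensor product of the composition of the $\Y_i$ with the same composition of $Y_\Lambda$.

Apply the latter composition to $l_1,l_2,l_3$. By locality and associativity, the result becomes a power series after multiplication by $g^{-1}(xyz)^p$ with $p$ large. Hence its component of degree $\Delta$ is the expansion of a vector with coefficients in $gR$. This vector is the same for the three types of composition, and it vanishes for $\Delta$ sufficiently negative. The composition of the $\Y_i$ takes values in one eigenspace of $\varrho_{(0)}$ in $\V_\delta$, where the degree is bounded below and the graded pieces are finite dimensional. So finitely many $\Delta$ contribute, and each does so through finitely many elements of $\V'_\delta$. Contracting the $\Lambda$-factors gives $\mathbf v(\mathbf t)$.
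\end{proof}

The next criterion is a form of the argument behind the mirror equivalence \cite{CKM2,Mc}.

\begin{lemma}\label{mirror}
Assume \textup{(R1)}. Suppose that for each $\lambda\in P_0$ the non-zero intertwining operators of type $\binom{U}{\V_{\lambda^\dagger}\,\V_\lambda}$ are not killed by $\bH$. Then \textup{(R2)} holds for weights in $P_0$.
\end{lemma}

\begin{proof}
The images of the canonical intertwining operators define natural morphisms $\Theta_{X,Y}\colon\bH X\boxtimes\bH Y\to\bH(X\boxtimes Y)$. By Lemma \ref{contract} they commute with the associators, so $\bH$ is lax monoidal. For simple $X$, the morphism $e_X=\bH(\mathrm{ev}_X)\circ\Theta_{X^*,X}$ is non-zero. It is therefore a duality pairing between the simple objects $\bH X^*$ and $\bH X$. For simple $X,Y$, nesting $e_X$ inside $e_Y$ gives a duality pairing
\[
(\bH Y^*\boxtimes\bH X^*)\boxtimes(\bH X\boxtimes\bH Y)\to U'.
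\]
By lax monoidality it equals $\bH(\mathrm{ev}_{X\boxtimes Y})\circ\Theta\circ(\Theta_{Y^*,X^*}\boxtimes\Theta_{X,Y})$. Hence $\Theta_{X,Y}$ is injective. Its source and target have the same length, so it is an isomorphism. Since $\bH$ is fully faithful, this is (R2).
\end{proof}

By the Jacobi identity for the currents, every $\Phi$ factors through the $R$-module $\mathcal B$ of coinvariants of $R\otimes\V$ for
\[
\fa\otimes R[t^{\pm1},(t-x)^{-1},(t-z)^{-1}],
\]
acting at $t=x,z,0,\infty$. The four modules are induced from their top spaces. Hence $\mathcal B$ is a quotient of $R\otimes B$, where $B=(E_\alpha\otimes E_\beta\otimes E_\gamma\otimes E_\delta^*)_\fa$.

\begin{lemma}\label{generate}
Under \textup{(R1)} and \textup{(R2)}, the vectors $\mathbf v(\mathbf t)$ generate $\mathcal B$ over $R$.
\end{lemma}

\begin{proof}
Consider the space
\[
S=\bigoplus_\nu I_U\binom{\V_\delta}{\V_\alpha\ \V_\nu}\otimes I_U\binom{\V_\nu}{\V_\beta\ \V_\gamma},
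\]
which has the same dimension as $B$. Each of its elements defines a sum $\Phi$ of products of intertwining operators. The restriction of $\Phi$ to $B$ solves the Knizhnik--Zamolodchikov equations. Thus $\Phi$ converges and extends holomorphically to the universal cover of $\{xyz\neq0\}$.

Suppose that the preimage in $R\otimes B$ of the submodule generated by the $\mathbf v(\mathbf t)$ is proper. By Nakayama's lemma, its values at some point $p$ span a proper subspace of $B$. As $\dim S=\dim B$, there is a non-zero element of $S$ for which $\Phi$ vanishes on this subspace at a lift $\tilde p$ of $p$. By Lemma \ref{contract}, $\bH(\Phi)(\mathbf t)$ vanishes at $\tilde p$ for all $\mathbf t$. Differentiation in $x$ or $z$ amounts to applying $L_{-1}$ to $t_1$ or $t_2$. So all derivatives vanish at $\tilde p$ too, and $\bH(\Phi)=0$.

On the other hand, (R1) and (R2) show that $\bH(\Phi)$ is the product $\Y'(\cdot,x)\Y_\boxtimes(\cdot,z)$ of a non-zero intertwining operator $\Y'$ of type $\binom{T_\delta}{T_\alpha\ T_\beta\boxtimes T_\gamma}$ with the canonical one. The image of $\Y_\boxtimes$ is all of $T_\beta\boxtimes T_\gamma$, so $\bH(\Phi)\neq0$. This is a contradiction.
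\end{proof}

\subsection{Equivalence of categories}
Let $V$ be a conformal vertex superalgebra containing $U$, such that the currents are primary of weight one and $V\in\KL_0(U)$. The Virasoro modes $L^c_p=L_p-L_p^U$ commute with $U$ and act on multiplicity spaces. The vertex superalgebra $V'=\bH_0(V)$ is conformal, with modes $L_p^{U'}+L_p^c$. Let $\KL_\xi(V)$ be the category of $V$-modules lying in $\KL_\xi(U)$. Let $\KL'_\xi(V')$ be the category of $V'$-modules which are direct sums of $T_\lambda$, $\lambda\in P_\xi$.

\begin{theorem}\label{lifting}
Assume \textup{(R1)} and \textup{(R2)}.
\begin{enumerate}
\item $\bH_\xi\colon\KL_\xi(V)\to\KL'_\xi(V')$ is an equivalence of categories.
\item For $M_i\in\KL_{\xi_i}(V)$ with $\xi_3=\xi_1+\xi_2$, the map $\bH$ is an isomorphism from $I_V\binom{M_3}{M_1\,M_2}$ to $I_{V'}\binom{\bH M_3}{\bH M_1\,\bH M_2}$.
\item Generalized modules $M_1,M_2$ have a fusion product if and only if $\bH M_1,\bH M_2$ do, and then $\bH M_1\boxtimes\bH M_2\simeq\bH(M_1\boxtimes M_2)$.
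\item If $\mathcal S\subset\KL_0(V)$ is a vertex tensor category of restricted modules, then so is $\bH(\mathcal S)$, and $\bH$ is a braided tensor equivalence between them.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{decomp}, \eqref{HY} and (R2), $\bH$ is a bijection from $U$-operators to $U'$-operators. We first show that it preserves and reflects three properties.

(a) \emph{The derivative property.} For $\Y$ and for $\bH(\Y)$ it is equivalent to the equations $\mathcal Z_a(L^c_{-1}\cdot,z)=\partial_z\mathcal Z_a(\cdot,z)$.

(b) \emph{Having only integral powers of $z$, when $\xi_1=0$.} In this case $Y_\Lambda$ has integral powers, so the exponents of $\Y_a$ and $\bH(\Y_a)$ lie in the same coset of $\Z$. The property is then the same condition on the $\mathcal Z_a$ on both sides.

(c) \emph{The Jacobi identity for $V$.} Let $Y_i$ be $U$-operators of type $\binom{M_i}{V\,M_i}$ with integral powers, and let $\Y$ be a $U$-operator of type $\binom{M_3}{M_1\,M_2}$. Form the expression \eqref{jacobi} from $Y_i$ and $\Y$, with $a\in V$. Fix isotypic components and multiplicity vectors, and pair the output with $\V'_\delta$. Each of the three terms is a residue of a composition. So the expression is a $\C$-linear function $J$ on $R\otimes\V$ which factors through $\mathcal B$. Let $J'$ be the corresponding expression for $\bH(Y_i)$ and $\bH(\Y)$. Here $g$ is a power of $z$, and Lemma \ref{contract} gives
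\[
J'(f\otimes\mathbf t)=g\,J(f\,\mathbf v(\mathbf t))\qquad(f\in R).
\]
By Lemma \ref{generate}, $J=0$ if and only if $J'=0$.

Part (2) follows from (a) and (c).

For (1), note that $\bH$ is bijective on $U$-homomorphisms by (R1). Such a homomorphism $h$ is $V$-linear if and only if the $U$-operator $hY(\cdot,z)-Y(\cdot,z)h$ vanishes. Thus $\bH$ is fully faithful. Now let $X=\bigoplus T_\lambda\otimes X_\lambda$ be in $\KL'_\xi(V')$, and put $M=\bigoplus\V_\lambda\otimes X_\lambda$. The action $Y_X$ is a $U'$-operator, so $Y_X=\bH(Y_M)$ for a unique $U$-operator $Y_M$ of type $\binom{M}{V\,M}$. By (b) it has integral powers. By (c), applied with $M_1=V$, it satisfies the Jacobi identity. Its restriction to $U$ is the given action, since both have the same image under $\bH$. In particular the vacuum acts as the identity. Hence $M\in\KL_\xi(V)$ and $\bH(M)=X$.

For (3), apply Lemma \ref{image} to the submodules $\V_\lambda\otimes m$ and $T_\lambda\otimes m$, where $m$ is a generalized eigenvector of $L^c_0$. It shows that the image of any intertwining operator from $M_1\times M_2$ lies in $\KL_{\xi_3}(V)$. By (R1), the image of any intertwining operator from $\bH M_1\times\bH M_2$ lies in $\KL'_{\xi_3}(V')$. So the universal property may be tested in these categories, and (1) and (2) apply.

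For (4), parts (1) and (2) show that $\bH(M_1\boxtimes M_2)$ represents intertwining operators in $\bH(\mathcal S)$. A composition applied to given vectors meets only finitely many isotypic components. Since the modules are restricted, a functional on a generalized eigenspace is, on these components, a finite sum of functionals $t'\otimes m'$. Lemma \ref{contract} expresses the matrix coefficients of products and iterates in $\bH(\mathcal S)$ as the same finite $R$-linear combinations of those in $\mathcal S$. Hence convergence, and the equality defining the associator, pass to $\bH(\mathcal S)$. Moreover $\bH$ takes module actions to module actions, and it commutes with skew-symmetry because $Y_\Lambda$ is skew-symmetric on $\Lambda^0$. So all constraints of $\bH(\mathcal S)$ are the images of those of $\mathcal S$.
\end{proof}

\section{Relative semi-infinite cohomology functor}\label{conv}

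\subsection{Dual pairs and kernel algebras}\label{pairs}
The dual pairs of \cite{CLNS} are the hook-type reductions of the following $\g^\pm$, with affine symmetry $\fb^\pm$ and Dynkin gradings. The product of the two shifted levels is a rational constant depending on the row.
\[
\begin{array}{cc|cc}
\g^+&\fb^+&\g^-&\fb^-\\ \hline
\sll_{n+m}&\gl_m&\sll_{n+m|m}&\gl_m\\
\so_{2(n+m+1)}&\so_{2m+1}&\osp_{2(n+m+1)|2m}&\osp_{1|2m}\\
\spp_{2(n+m)}&\spp_{2m}&\osp_{2(n+m)+1|2m}&\spp_{2m}\\
\so_{2(n+m)+1}&\so_{2m}&\osp_{2m|2(n+m)}&\so_{2m}\\
\osp_{1|2(n+m)}&\osp_{1|2m}&\osp_{2m+1|2(n+m)}&\so_{2m+1}
\end{array}
\]
Let $P_0$ be the set of highest weights of tensor representations of $\fb^+$, that is, of constituents of tensor products of the natural representation and its dual. We identify it with the corresponding set for $\fb^-$. This identification respects tensor product multiplicities, by \cite{RS} in the case of $\so_{2m+1}$ and $\osp_{1|2m}$.

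Let $U^\pm\subset\W^\pm$ be the affine subalgebra, with Weyl modules $\V^\pm_\lambda$. Let $\V^{\pm,*}_\lambda$ be the Weyl modules of $\fb^\pm$ at the opposite shifted level. Let $H^\bullet_{\rm rel}$ denote semi-infinite cohomology of $\widehat\fb^\pm$ relative to $\fb^\pm$.

\begin{theorem}[\cite{FGZ,Mo,CMY,CLNS}]\label{known}
Let the levels be irrational.
\begin{enumerate}
\item $H^p_{\rm rel}(\V^\pm_\lambda\otimes\V^{\pm,*}_{\mu^\dagger})=\delta_{p,0}\delta_{\lambda,\mu}\C$. The non-zero class is represented by the invariant vector of $E_\lambda\otimes E_\lambda^*$.
\item Up to the parity of the summands, $\A^\pm=\bigoplus_{\lambda\in P_0}\V^{\pm,*}_{\lambda^\dagger}\otimes\V^\mp_\lambda$ is a simple conformal vertex superalgebra extending the summand $\lambda=0$.
\item $H^0_{\rm rel}(\W^\pm\otimes\A^\pm)\simeq\W^\mp$ as conformal vertex superalgebras containing $U^\mp$.
\end{enumerate}
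\end{theorem}

We set $\HH^\pm_0(M)=H^0_{\rm rel}(M\otimes\A^\pm)$.

In type $A$, let $P_\xi$ be the set of dominant weights in $(\xi+\Z)^m$. The current $H^\pm\in\W^\pm$ of the identity matrix of $\gl_m$ has norm \cite{CL1}
\[
\varepsilon_+=\frac{m(n\psi-N)}{N},\qquad \varepsilon_-=\frac{m(n\psi-N)}{n\psi}.
\]
The two central currents of $\A^\pm$ have norms $-\varepsilon_\pm$ and $\varepsilon_\mp$, and they have opposite charges on every summand. Their sum $p$ has non-zero norm and trivial zero mode, so it generates a Heisenberg tensor factor of $\A^\pm$. Replace this factor by its Fock module of momentum $(m\xi/\varepsilon_\pm)p$. We obtain the $\A^\pm$-module
\[
\A^\pm_\xi=\bigoplus_{\lambda\in P_0}\V^{\pm,*}_{(\lambda+\xi)^\dagger}\otimes\V^\mp_{\lambda+\check\xi},\qquad\check\xi=\frac{\varepsilon_\mp}{\varepsilon_\pm}\,\xi,
\]
where a scalar is added to each coordinate of $\lambda$. We set $\HH^\pm_\xi(M)=H^0_{\rm rel}(M\otimes\A^\pm_\xi)$. For $m=1$ these are the functors of \cite{CGNS}.

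\subsection{Proof of Main Theorem 1}
We are in the setting of \S\ref{setting}, with $U=U^\pm$, $\varrho=0$, and $\Lambda^\xi$ the tensor product of $\A^\pm_\xi$ with the ghosts. By Theorem \ref{known}(1), $U'=U^\mp$ and $T_{\lambda+\xi}=\V^\mp_{\lambda+\check\xi}$ up to parity. Hence (R1) holds.

Write a component of the vertex operator of $\A^\pm$ as $\sum_a\Y^*_a\otimes\Y'_a$, with intertwining operators of the two affine factors. Apply $\Y\otimes\Y_a^*$ to the two invariant vectors of Theorem \ref{known}(1). The leading term is a multiple $\langle\Y,\Y_a^*\rangle$ of the invariant vector of $E_\nu\otimes E_\nu^*$. The other terms have positive weight and are exact. Thus
\begin{equation}\label{formula}
\bH(\Y)=\sum_a\langle\Y,\Y^*_a\rangle\,\Y'_a,
\end{equation}
and the bracket depends only on leading coefficients.

Since $\A^\pm$ is simple, the ideal generated by the summand $\lambda$ contains the vacuum. So the component from the summands $\lambda^\dagger$ and $\lambda$ to the summand $0$ is non-zero. It has a single term, and for $\Y\neq0$ the bracket is a non-zero multiple of the superdimension of $E_\lambda$. This superdimension is non-zero because finite dimensional modules are completely reducible. Lemma \ref{mirror} now gives (R2) for $\xi=0$. Passing to $\A^\pm_\xi$ does not change the leading coefficients in \eqref{formula}, so (R2) holds for all $\xi$.

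Theorem \ref{lifting} with $V=\W^\pm$, together with Theorem \ref{known}(3), proves everything except that $\HH^+_0$ and $\HH^-_0$ are quasi-inverse. This last statement refers to a suitable choice of the isomorphisms in Theorem \ref{known}(3), which we now make.

By \eqref{formula}, $\HH^-_0\HH^+_0$ acts on intertwining operators among Weyl modules as convolution with
\[
X=\HH^-_0(\A^+)=\bigoplus_{\lambda\in P_0}\V^{+,*}_{\lambda^\dagger}\otimes\V^+_\lambda .
\]
This vertex superalgebra is $\Z_{\geq0}$-graded. So $X_0=\bigoplus E_\lambda^*\otimes E_\lambda$ is a commutative algebra, whose product gives the leading coefficients of the vertex operators. On leading coefficients, $\HH^-_0\HH^+_0$ is therefore the symmetric monoidal functor $E\mapsto(E\otimes X_0)^{\fb^+}$. It is strong monoidal by (R2), and it fixes each simple object. By Tannaka duality it comes from an automorphism of the connected (super)group with Lie superalgebra $\fb^+$. This automorphism fixes all irreducible representations, so it is inner, and the functor is monoidally isomorphic to the identity.

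We thus have isomorphisms $\HH^-_0\HH^+_0(\V_\lambda^+)\simeq\V_\lambda^+$ compatible with all intertwining operators. By Lemma \ref{decomp} they give an isomorphism of algebras $\HH^-_0\HH^+_0(\W^+)\simeq\W^+$, and compatible natural isomorphisms $\HH^-_0\HH^+_0(M)\simeq M$. \qed

\section{Fusion rules of $\W$-superalgebras: irrational levels}\label{fusion}

In this section $\g=\sll_{N|m}$, $\psi\notin\Q$ and $V=V^{1/\psi-n}(\g)$. Let $\E$ be the category of finite direct sums of objects of the $\E_\xi$, $\xi\in\LL$.

\subsection{Fusion rules of the affine vertex superalgebra}
The following is the usual argument at generic level.

\begin{lemma}\label{affine}
The functor $E\mapsto\V(E)$ is fully faithful on $\E$, and its image is closed under subquotients. We have $\V(E_1)\boxtimes\V(E_2)\simeq\V(E_1\otimes E_2)$. The modules $\V(E)$, $E\in\E_0$, form a vertex tensor category.
\end{lemma}

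\begin{proof}
Let $M$ be a grading-restricted $V$-module which is semisimple over $\gl_m$ with weights in $\LL^m$. To a vector of weight $\mu$ and conformal weight $\Delta$ attach
\[
e=\Delta-\tfrac{\psi}{2}(\mu|\mu+2\rho)\in\C/\psi\LL .
\]
The pairing of $\mu$ with any root lies in $\LL$, so a mode $a_{(-j)}$ of a current adds $j$ to $e$. Moreover $\Z$ embeds in $\C/\psi\LL$.

Let $M^0$ be the space of vectors killed by $t\g[t]$. On $M^0$ and on $M/t^{-1}\g[t^{-1}]M$, the operator $L_0$ is $\psi/2$ times the Casimir operator, so $e=0$ on both. Every non-zero homogeneous vector is taken to a non-zero vector of $M^0$ by positive modes. Hence $e$ takes values in $\Z_{\geq0}$, the space $M^0$ is the part where $e=0$, and it generates $M$. The kernel of $\V(M^0)\to M$ does not meet the part where $e=0$, so it vanishes.

Thus $M\simeq\V(M^0)$. This gives the first assertion and $\V(E)'\simeq\V(E^*)$. Intertwining operators of type $\binom{\V(E_3)}{\V(E_1)\,\V(E_2)}$ correspond to $\g[t^{\pm1},(t-1)^{-1}]$-invariant forms on $\V(E_1)\otimes\V(E_2)\otimes\V(E_3^*)$. These form the space $\Hom_\g(E_1\otimes E_2,E_3)$. By Lemma \ref{image} with $U=V$, the image of any intertwining operator from $\V(E_1)\times\V(E_2)$ is a sum of modules $M$ as above. This gives the fusion product.

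Finally, our category consists of $C_1$-cofinite modules, contains $V$, and is closed under finite sums, quotients, contragredients and fusion products. Such a category is a vertex tensor category by \cite[Theorem 2.25]{CMOY} and the remark following it.
\end{proof}

\subsection{Reduction with respect to $\sll_N$}
Let $H_\fn$ be the principal Drinfeld--Sokolov reduction for $\sll_N\subset\g$, where $\fn$ consists of the strictly upper triangular matrices. Let $\F$ be the vertex superalgebra of $m(N-1)$ pairs of free fermions.

\begin{proposition}\label{stages}
There is a graded isomorphism $H_\fn(V)\simeq\W^-\otimes\F$. For $E\in\E$ there are compatible isomorphisms $H_\fn(\V(E))\simeq H_f(\V(E))\otimes\F$, natural in $E$ and commuting with $L_0$ and $L_{-1}$.
\end{proposition}

The proof combines the change of good grading of \cite{AKM} with the idea behind the Urod theorem of \cite{ACF}. We need two lemmas.

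\begin{lemma}\label{split}
Let $C$ be a vertex superalgebra and $K$ a $C$-module, both $\Z$-graded by the zero mode of a vector $h\in C$. Let $Q=Q_0+Q_+\in C$ be odd, where $Q_0$ has degree zero and $Q_+$ is a sum of vectors of positive degree. Let $X=\sum_{j>0}X_j$ be even, with $X_j$ of degree $j$ and $Q_{(0)}(h+X)=0$. Suppose that each vector of $C$ or $K$ is killed by all sufficiently long products of the operators $X_{j(0)}$. Then there are an automorphism $\tau$ of $C$ and a compatible linear automorphism $\tau$ of $K$ with $\tau Q_{0(0)}=Q_{(0)}\tau$.
\end{lemma}

\begin{proof}
Let $D=(h+X)_{(0)}$. For $v$ of degree $j$, there is a unique solution of $D\tau(v)=j\tau(v)$ of the form $v$ plus terms of higher degree. It is found recursively, and the recursion stops by the nilpotency hypothesis. The map $\tau$ is locally unipotent, hence bijective. Since $D$ and $h_{(0)}$ are derivations, uniqueness shows that $\tau$ respects all products. Since $D$ commutes with $Q_{(0)}$, the vector $Q_{(0)}\tau(v)$ solves the same equation, and its component of degree $j$ is $Q_{0(0)}v$. By uniqueness it equals $\tau(Q_{0(0)}v)$.
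\end{proof}

Our complexes carry an auxiliary grading which we call \emph{energy}. On $V$ and $\V(E)$ it is the conformal weight. In each pair of ghosts or free fields, the field with a lower index has energy one and the field with an upper index has energy zero. The real part of the energy is bounded below on every complex.

\begin{lemma}\label{cancel}
Let $C=C'\otimes\F_1\otimes\mathcal G$ and $K=K'\otimes\F_1\otimes\mathcal G$, with energy bounded below. Here $\F_1$ is generated by free fermions $b_u,c^u$ and $\mathcal G$ by free bosons $\beta_u,\gamma^u$, with $u$ in a finite set. Give $c^u,\gamma^u$ a degree $a_u\in\Z_{>0}$, give $b_u,\beta_u$ the degree $-a_u$, and give $C',K'$ degree zero. Let
\[
Q=Q'+\sum_u\pm b_u\gamma^u+Q_+,\qquad Q'\in C',\qquad Q_{(0)}^2=0 .
\]
Suppose that each term of $Q_+$ has positive degree, energy at most one, and at least as many factors $c$ as factors $b$. Then $H(C,Q_{(0)})\simeq H(C',Q'_{(0)})$, and compatibly $H(K,Q_{(0)})\simeq H(K',Q'_{(0)})$.
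\end{lemma}

\begin{proof}
Put $\eta=\sum\pm a_uc^u\beta_u$. For a suitable choice of signs, the zero mode of $\sum\pm b_u\gamma^u$ sends $\eta$ to the current $h$ defining the degree. Then $Q_{(0)}\eta=h+X$ is closed, where $X=Q_{+(0)}\eta$. Each term of $X$ has positive degree and energy at most one, and it has more factors $c$ than $b$. So its zero mode does not raise the energy and raises the fermion charge of $\F_1$. This charge is bounded when the energy is bounded, so Lemma \ref{split} applies and removes $Q_+$. What remains is the tensor product of $K'$ with the Koszul complex $\F_1\otimes\mathcal G$, whose cohomology is $\C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stages}]
Let $M$ be $V$ or $\V(E)$. Write $e_{ij},e_{ia},e_{ai},e_{ab}$ for the matrix units, where $i,j\in\{1,\dots,N\}$ and $a,b$ are the $m$ odd indices. Take $f=\sum e_{i+1,i}$. For $s\in\frac12\Z$ with $1\leq s\leq N$, the grading
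\[
\deg e_{ij}=j-i,\qquad \deg e_{ia}=s-i=-\deg e_{ai},\qquad \deg e_{ab}=0
\]
is good for $f$. It is the Dynkin grading for $s=(N+1)/2$. Let $C_s(M)$ be the complex of \cite{KRW}. It has ghosts $\varphi_p,\varphi^p$ for the matrix units $p\in\g_{>0}$, neutral fermions $\Phi_p$ for $p\in\g_{1/2}$, and BRST charge
\[
Q_s=\sum\pm p\,\varphi^p+(\text{cubic ghost terms})+\sum(f|p)\varphi^p+\sum\pm\Phi_p\varphi^p .
\]

\emph{Step 1: the cohomology does not depend on $s$.} Let $s=i+\frac12$. Then $\g_{1/2}=\mathfrak l\oplus\mathfrak l'$, where $\mathfrak l$ is spanned by the $e_{ia}$ and $\mathfrak l'$ by the $e_{a,i+1}$. The space $\g_{\geq1}\oplus\mathfrak l$ is the positive part of the grading for $s=i+1$. Apply Lemma \ref{cancel} with $a_u=1$ and $C'=C_{i+1}(V)$. For $b$ and $c$ take the neutral fermions of $\mathfrak l'$ and $\mathfrak l$, and for $\beta,\gamma$ the ghosts of $\mathfrak l'$. Since $[\g_{>0},\g_{>0}]\subset\g_{\geq1}$, no term of $Q_s$ contains a $\beta$. So every term of $Q_+$ contains a $\gamma$ or a $c$, and contains no $b$ or $\beta$. We get $H(C_s(M))\simeq H(C_{i+1}(M))$. Exchanging $\mathfrak l$ and $\mathfrak l'$ gives $H(C_s(M))\simeq H(C_i(M))$.

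From now on $s=N$. Then $\g_{>0}=\fn\ltimes\fu$, where $\fu$ is the odd abelian ideal spanned by the $e_{ia}$ with $i<N$. Let $\F$ be generated by $b_u,c^u$, with $u$ in this basis. The fields
\[
\sigma(u)=b_u\quad(u\in\fu),\qquad \sigma(w)=\sum_u:b_{[w,u]}c^u:\quad(w\in\fn)
\]
define an action of the loop algebra of $\g_{>0}$. There is no central term, because $\fn$ acts on $\fu$ by strictly triangular matrices. Hence $C_N(M)\otimes\F$ is a complex with the BRST charge of the diagonal action,
\[
Q=Q_N+\sum\pm\sigma(p)\varphi^p .
\]
We compute its cohomology in two ways.

\emph{Step 2: it is $H_\fn(M)$.} Apply Lemma \ref{cancel} with $\F_1=\F$, with $\beta,\gamma$ the ghosts of $\fu$, and with $a_u=i$ for $u=e_{ia}$. Then $Q'$ is the charge defining $H_\fn$. The terms of $Q_+$ are multiples of $u\gamma^u$, $b_{[w,u]}c^u\varphi^w$ and $\beta_{[w,u]}\gamma^u\varphi^w$. They have positive degree, because $[w,u]$ lies in a higher row than $u$. The other hypotheses are clear.

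\emph{Step 3: it is $H(C_N(M))\otimes\F$.} Now let the degree be zero on $C_N(M)$, and let $b_u$ and $c^u$ have degrees $\deg u$ and $-\deg u$. Let $h\in\F$ be the current defining this degree. Then $Q_0=Q_N$, and $Q_+=\sum\pm\sigma(p)\varphi^p$ has positive degree.

Let $C^-\subset C_N(V)$ be the subalgebra generated by the $\varphi^p$ and the ghost-corrected currents of $\g_{\leq0}$. It is a subcomplex, with cohomology only in ghost number zero \cite[Theorem 4.1]{KW}. Since $Q_+\in C^-\otimes\F$, the space $C^-\otimes\F$ is stable under $Q_{(0)}$. Define the \emph{weight} as the energy minus the total degree for the grading $s=N$. The differentials preserve the weight, and the weight spaces of $C^-\otimes\F$ are finite dimensional. We have $Q_{0(0)}h=0$, and the cohomology of $Q_{0(0)}$ vanishes in ghost number one. So we can solve $Q_{(0)}(h+X)=0$ degree by degree, with $X=\sum_{j>0}X_j\in C^-\otimes\F$ a finite sum of vectors of weight one. We may take $X$ neutral for the center of $\gl_m$.

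The generators of $C^-$ have non-positive degree for the grading $s=N$. Hence $X_j$ has energy at most $1+j$, and $X_{j(0)}$ raises the energy by at most $j$. Apply a product of these operators, of total degree $j$, to a fixed vector. The result has degree $j+O(1)$ and energy at most $j+O(1)$. But in $\F$ a vector of energy $e$ has degree $O(1+\sqrt e)$. So the result is zero for large $j$, and Lemma \ref{split} replaces $Q$ by $Q_N$.

The three steps give the required isomorphisms, and they are natural in $E$. To compare gradings, suppose that $p$ has eigenvalue $j$ under the Weyl covector $\rho^\vee$ of $\sll_N$. Give weight $1-j$ to $p,\varphi_p,\Phi_p,b_p$ and weight $j$ to $\varphi^p,c^p$. This induces the usual $L_0$ on $H_f$ and on $H_\fn$. All the vectors $Q$, $h$, $X$ used above have weight one for it. Their zero modes therefore commute with $L_0$ and $L_{-1}$, and so do the maps $\tau$.
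\end{proof}

\subsection{Proof of Main Theorem 2}
The functor $H_\fn$ fits the setting of \S\ref{setting}, with $\fa=\sll_N$, $\Xi=0$, $\varrho=\rho^\vee$, and $\Lambda$ the ghost system. The modules $T_\lambda=H_\fn(\V_\lambda)$ over the principal $\W$-algebra are simple \cite{AF}. By \cite[Theorem 1.1]{CDN}, they form a tensor subcategory of the $C_1$-cofinite modules, equivalent to the category of Weyl modules under $\V_\lambda\mapsto T_\lambda$. The image of an intertwining operator from two $C_1$-cofinite modules to a grading-restricted module is $C_1$-cofinite \cite{Mi}. Thus (R1) holds.

Let $\mathcal D=\bigoplus\V_\lambda\otimes\V^*_{\lambda^\dagger}$ be the algebra of chiral differential operators on $SL_N$. Its reduction $H_\fn(\mathcal D)$ is simple \cite[\S6]{Ar}. So the component of its vertex operator from the summands $\lambda^\dagger$ and $\lambda$ to the summand $0$ is non-zero. This component is $\bH(\Y)\otimes\Y^*$, with $\Y$ of type $\binom{U}{\V_{\lambda^\dagger}\,\V_\lambda}$. Hence (R2) holds by Lemma \ref{mirror}, and Theorem \ref{lifting} applies to $V$.

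By Proposition \ref{stages}, $V'\simeq\W^-\otimes\F$. The algebra $\F$ has a single simple module up to parity, and all its modules are completely reducible. So $X\mapsto X\otimes\F$ is an equivalence from $\W^-$-modules to $V'$-modules. By Lemma \ref{decomp} for $\F$, the map $\Y\mapsto\Y\otimes Y_\F$ is bijective on intertwining operators. The categories in Theorem \ref{lifting} are closed under subquotients. Therefore Lemma \ref{affine} and Theorem \ref{lifting} give all three assertions for $\bT^-_\xi$.

To pass to $\bT^+_\xi$, we check that $H_f(\V(E))$ is a restricted object of $\KL_\xi(\W^-)$ for $E\in\E_\xi$. The affine $\gl_m$ acts on the complex defining $H_f$, commuting with the differential. On this complex $\gl_m$ acts semisimply and locally finitely, with weights in $(\xi+\Z)^m$. The positive modes lower the energy, so they act locally nilpotently. Hence $H_f(\V(E))\in\KL_\xi(\W^-)$.

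Next write $\V(E)=\bigoplus\V_\lambda\otimes M_\lambda$ over $\sll_N$. As graded $\sll_N$-modules,
\[
\bigoplus_\lambda E_\lambda\otimes M_\lambda\simeq E\otimes S\bigl(t^{-1}(\g/\sll_N)[t^{-1}]\bigr).
\]
The element $\rho^\vee$ acts trivially on the even part of $\g/\sll_N$. So on this space $L_0-\rho^\vee$ is bounded below and has finite dimensional generalized eigenspaces. Its values on highest weight vectors are the lowest weights of the summands of $H_\fn(\V(E))=\bigoplus T_\lambda\otimes M_\lambda$. Hence this module is grading-restricted, and so is $H_f(\V(E))$. Main Theorem 1 now gives all three assertions for $\bT^+_\xi$. \qed

\section{Beyond irrational levels}\label{rational}

Let $\W^\pm$ be as in \eqref{typeA}, with $m\geq2$ and $\psi\in\Q_{<0}$. Main Theorem 3 follows from the two propositions below, since the ideals of a conformal vertex superalgebra are its submodules.

\begin{proposition}
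The vertex algebra $\W^+$ is simple.
\end{proposition}

\begin{proof}
We adapt a standard argument for the simplicity of cosets, see \cite{ACKL}. Let $\mathcal D$ be the algebra of chiral differential operators on $SL_N$ at level $\psi-N$. It contains a second affine subalgebra, of shifted level $-\psi>0$, whose commutant is $V^{\psi-N}(\sll_N)$ \cite{AG}. Let $L^o_p$ be the Sugawara modes of this second subalgebra.

Every finitely generated submodule of $\mathcal D$ over the second subalgebra has a finite filtration by quotients of Weyl modules. Their lowest conformal weights are positive, except for the vacuum module. So $L_0^o$ is locally finite with non-negative eigenvalues, and its generalized kernel is the commutant.

Let $\mathbf W$ be the reduction of $\mathcal D$ for $f_{n,1^m}$ with respect to the first action. It is simple \cite[\S6]{Ar}. The differential commutes with $L^o_0$, so $\mathbf W=\W^+\oplus\mathbf W_{>0}$, where $\mathbf W_{>0}$ is the sum of the generalized eigenspaces of $L^o_0$ with positive eigenvalue.

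Let $0\neq a\in\W^+$. The modes of $a$ commute with $L_0^o$, so they preserve $\mathbf W_{>0}$. The translation operator preserves it too, being the sum of $L^o_{-1}$ and an operator commuting with $L^o_0$. By skew-symmetry, $b_{(j)}a\in\mathbf W_{>0}$ for all $b\in\mathbf W_{>0}$. Since $\mathbf W$ is simple, the vacuum is a sum of vectors $b_{(j)}a$ with $b\in\mathbf W$. Projecting to $\W^+$, we may take all $b$ in $\W^+$. So $a$ generates $\W^+$.
\end{proof}

\begin{proposition}
The vertex superalgebra $\W^-$ is not simple.
\end{proposition}

\begin{proof}
We use the structure of $\W^-$ given in \cite{KW,CL1}. It is freely generated by the primary currents of $\gl_m$, by even $\gl_m$-invariant fields of conformal weights $2,\dots,N$, and by $2m$ odd fields of conformal weight $(N+1)/2$. The odd fields have the weights of $\C^m$ and its dual. The subalgebra generated by $\sll_m$ is universal, of shifted level $1-1/\psi$.

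This number is rational and greater than one, so the subalgebra is not simple \cite{GK}. It therefore contains a non-zero singular vector $\chi$ of positive conformal weight $\Delta$. Let $\lambda=(\lambda_1,\dots,\lambda_m)\neq0$ be its highest weight. Then
\[
\Delta=\frac{(\lambda|\lambda+2\rho)}{2(1-1/\psi)}<\frac12\sum_i|\lambda_i|\bigl(|\lambda_i|+m-1\bigr).
\]

Modulo $t^{-1}\sll_m[t^{-1}]\W^-$, the space $\W^-$ is spanned by ordered monomials in the generators other than the currents of $\sll_m$. Such a monomial of $\gl_m$-weight $-\lambda$ contains, for each $i$, at least $|\lambda_i|$ distinct modes of the odd field of the appropriate weight. Its conformal weight is therefore at least
\[
\sum_i\sum_{j=0}^{|\lambda_i|-1}\Bigl(\frac{N+1}{2}+j\Bigr)=\frac12\sum_i|\lambda_i|\bigl(|\lambda_i|+N\bigr)>\Delta .
\]
So every vector of $\gl_m$-weight $-\lambda$ and conformal weight $\Delta$ lies in $t^{-1}\sll_m[t^{-1}]\W^-$.

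Since $L_1$ kills the weight one space, $\W^-$ has a non-zero invariant bilinear form \cite{Li,KMP}. The vector $\chi$ is singular, so it is orthogonal to $t^{-1}\sll_m[t^{-1}]\W^-$. It is also orthogonal to all vectors of other weights. Hence the radical of the form is a proper ideal containing $\chi$.
\end{proof}

\end{document}
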